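\documentclass[11pt, oneside, letterpaper]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}

\title{Circularly orderable hyperbolic $3$-manifolds need not be laminar}
\author{Claude}
\date{Autonomous unpublished manuscript}

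\begin{document}

\begin{abstract}
We show that infinitely many closed hyperbolic $3$-manifolds have circularly orderable fundamental groups and yet contain no essential lamination, answering a question of Boyer, Gordon and Hu. The examples are Fenley's non-laminar fillings of once-punctured torus bundles. Whenever the trace of the monodromy is at most $-8$, each of them has an explicit finite cyclic cover with left-orderable fundamental group. We also find cyclic covers which are not $L$-spaces for infinitely many of the fillings of trace $-3$, $-4$ and $-5$.
\end{abstract}

\maketitle

\section{Introduction}

A non-trivial countable group is left-orderable if it acts faithfully on the line by orientation-preserving homeomorphisms, and circularly orderable if it acts in this way on the circle. Call a $3$-manifold $LO$, respectively $CO$, when its fundamental group has the corresponding property. All $3$-manifolds below are connected and orientable.

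The $L$-space conjecture \cite{BGW, Ju} would give the first property a topological meaning. It predicts that for a closed irreducible $3$-manifold, being $LO$, carrying a co-orientable taut foliation, and not being an $L$-space (being $NLS$) are all the same. Ba and Clay showed that such a manifold with infinite fundamental group is $CO$ exactly when one of its finite cyclic covers is $LO$. They conjectured that this happens exactly when one of these covers is $NLS$ \cite[Theorem 1.1, Conjecture 3.4]{BaCl}.

One would like to recognise the property $CO$ in the manifold itself. Calegari and Dunfield \cite{CD} obtained faithful circle actions from taut foliations, from pseudo-Anosov flows, and from tight essential laminations with solid torus guts. Boyer, Gordon and Hu \cite{BGH} recently obtained them from essential tori. In each of these cases the manifold is \emph{laminar}, that is, it contains an essential lamination. This suggests that for hyperbolic manifolds, $CO$ and laminar might be equivalent. Both implications are posed as questions in \cite[Questions 1.6 and 1.8]{BGH}, where it is pointed out that small Seifert manifolds can be $CO$ without being laminar.

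In this article we show that the equivalence fails for hyperbolic manifolds as well.

\begin{theorem}
\label{thm: main}
There are infinitely many hyperbolic rational homology $3$-spheres which are $CO$ and contain no essential lamination.
\end{theorem}

To describe the examples, let $X_m$, $m \leq -3$, be the once-punctured torus bundle with monodromy $\left(\begin{smallmatrix} m & -1 \\ 1 & 0\end{smallmatrix}\right)$. Let $W(m, p/q)$ be its Dehn filling of slope $p/q$, in coordinates for which the fibre has slope $0$ and the degeneracy slope is $2$ (see \S\ref{subsec: fenley}). We call $W(m,p/q)$ a \emph{Fenley manifold} if
$$m \leq -4, \qquad |p - 2q| = 1, \qquad q \geq 2.$$
(The omitted values $q = 0, 1$ give Seifert manifolds \cite{MP}.) Building on work of Roberts, Shareshian and Stein \cite{RSS}, Fenley \cite{Fen} proved that these manifolds are not laminar, and in particular carry neither a taut foliation nor a pseudo-Anosov flow. For each $m$, all but finitely many of them are hyperbolic. Question 1.9 of \cite{BGH} asks whether they are $CO$. The answer is yes for all of them outside four values of the trace.

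\begin{theorem}
\label{thm: fenley co}
The Fenley manifold $W(m,p/q)$ is $CO$ in each of the following cases:
\begin{enumerate}
\item[{\rm (1)}] $m \leq -8$;
\item[{\rm (2)}] $m = -7$ and $p/q \neq 3/2$;
\item[{\rm (3)}] $m = -6$ and $p = 2q+1$;
\item[{\rm (4)}] $m = -5$ and $p/q = 5/2$.
\end{enumerate}
\end{theorem}

The circular orders come from left-orders on cyclic covers whose degrees do not depend on the slope. Throughout the article we write
$$n = 2 - m \geq 5,$$
so that $H_1(W(m,p/q)) \cong \Z/n \oplus \Z/p$.

\begin{theorem}
\label{thm: lo cover}
Let $j$ be an integer with $2 \leq j < n/2$. If $W = W(m,p/q)$ is irreducible and
$$4 \sin^2(\pi j/n) < p/q < 4,$$
then $W$ has an $LO$ cyclic cover of degree $n/\gcd(n,j)$.
\end{theorem}

\begin{corollary}
\label{cor: five}
If $m \leq -8$ and $m \equiv 2 \pmod 5$, every Fenley manifold $W(m,p/q)$ has an $LO$ cyclic cover of degree $5$.
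\end{corollary}

\begin{remark}[The representations]
Theorem \ref{thm: lo cover} is proved by following an arc of representations $\pi_1(X_m) \to PSL(2,\R)$ under which the peripheral subgroup is hyperbolic. Arcs of this kind were used by Boyer, Gordon and Watson for the figure eight knot \cite{BGW}, and were studied systematically by Gao \cite{Gao}, following Culler and Dunfield \cite{CuD}. The complex character varieties of the $X_m$ were determined by Baker and Petersen \cite{BP}. What is new here is that certain real arcs, which start at abelian representations of finite image, sweep across the degeneracy slope. They do not lift to the line on $X_m$, but they do on a fixed cyclic cover.
\end{remark}

These arcs miss almost all of the Fenley manifolds with $m = -4, -5$. Our last result shows that many of those manifolds nevertheless satisfy the Floer-theoretic condition of Ba and Clay. It also applies when $m = -3$, a family which contains the Weeks manifold $W(-3,5/2)$, shown in \cite{CD} not to be $CO$.

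\begin{theorem}
\label{thm: nls cover}
Fix $m \leq -3$ such that $n$ is not divisible by $4$. If $|p - 2q| = 1$, and $p$ is sufficiently large and coprime to $n$, then the maximal abelian cover of $W(m,p/q)$, which is cyclic of degree $np$, is not an $L$-space.
\end{theorem}

The proof compares two exponential growth rates: that of the homology of the covers, and that of their torsions twisted by suitable characters. The computation of such rates by Mahler measures goes back to Riley \cite{Ri}, and constraints on the torsion coming from $L$-space fillings play a central role in \cite{RR}.

We end by stating what is left open. We do not address whether laminar implies $CO$, and we do not decide whether the Fenley manifolds omitted from Theorem \ref{thm: fenley co} are $CO$. For many of the latter, Theorem \ref{thm: nls cover} turns the problem into a test of the $L$-space conjecture.

\begin{question}
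Are the covers in Theorem \ref{thm: nls cover} $LO$ when $m = -3, -4, -5$?
\end{question}

A positive answer would make the manifolds they cover $CO$. A negative answer for a single irreducible one would disprove the conjecture.

\subsection*{Organisation} In \S\ref{sec: background} we collect what is needed about orders, the manifolds $W(m,p/q)$, and torsion. The representations and characters are constructed in \S\ref{sec: constructions}, and the results above are proved in \S\ref{sec: proofs}. The proofs of Theorems \ref{thm: main}, \ref{thm: fenley co} and \ref{thm: lo cover} do not use \S\ref{subsec: torsion} or \S\ref{subsec: characters}.

\section{Background material}
\label{sec: background}

\subsection{Orders and covers}
We use two standard facts. The first is \cite[Theorem 1.1]{BRW}, and the second is a case of \cite[Proposition 2.3(2)]{BaCl}.

\begin{proposition}
\label{prop: orders}
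Let $W$ be a compact, irreducible $3$-manifold.
\begin{enumerate}
\item[{\rm (1)}] If $\pi_1(W)$ has a non-trivial homomorphism to a left-orderable group, then $W$ is $LO$.
\item[{\rm (2)}] If a finite cyclic cover of $W$ is $LO$, then $W$ is $CO$.
\end{enumerate}
\end{proposition}

\subsection{The manifolds $W(m,p/q)$}
\label{subsec: fenley}
By \cite[\S 2]{Fen},
\begin{equation}
\label{eq: presentation}
\pi_1(X_m) = \langle a, b, \tau \mid \tau a \tau^{-1} = aba^{m-1}, \ \tau b \tau^{-1} = a^{-1} \rangle .
\end{equation}
The peripheral subgroup is generated by $\tau$ and the boundary $\lambda = aba^{-1}b^{-1}$ of the fibre, and $\pi_1(W(m,p/q))$ is obtained by adding the relation $\tau^p = \lambda^q$. Our $\tau$ is the inverse of Fenley's. The eigenvalues of the monodromy are $-\xi^{\pm 1}$, where $\xi > 1$ and
$$\xi + \xi^{-1} = n - 2.$$

\begin{theorem}[\cite{Fen}]
\label{thm: fenley}
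If $m \leq -4$ and $|p - 2q| = 1$, then every action of $\pi_1(W(m,p/q))$ on a tree has a global fixed point, and $W(m,p/q)$ contains no essential lamination.
\end{theorem}

In particular the group of a Fenley manifold is neither infinite cyclic nor a non-trivial free product, so the manifold is irreducible.

\begin{lemma}
\label{lemma: one relator}
Put $\tau_i = a^{-i} \tau a^i$. Then
$$\pi_1(X_m) = \langle a, \tau \mid a^n = \tau_{-1}\tau_0^{-1}\tau_{-1}^{-1}\tau_0 \rangle \qquad \text{and} \qquad \lambda = \tau_{-1}^{-1}\tau_0\tau_1^{-1}\tau_0.$$
\end{lemma}

\begin{proof}
In terms of $e = ab$, the relations \eqref{eq: presentation} are equivalent to $\tau e \tau^{-1} = \tau a \tau^{-1} a^{-1}$ and $\tau e \tau^{-1} = e a^{-n}$. The first says that $e = \tau_{-1}^{-1}\tau_0$. Substituting this into the second, and into $\lambda = e (a^{-1} e a)^{-1}$, gives the lemma.
\end{proof}

\subsection{Torsion and $L$-spaces}
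\label{subsec: torsion}
Let $Y$ be a compact $3$-manifold with empty or toral boundary, and let $\chi: H_1(Y) \to S^1$ be a non-trivial character. Write $\cT(Y,\chi)$ for the absolute value of the Reidemeister torsion, taken to be $0$ if the twisted chain complex is not acyclic. We need the following properties; see \cite{Tu1, Tu2}.

\begin{enumerate}
\setlength\itemsep{0.3em}
\item[(T1)] If $\partial Y \neq \emptyset$ and $H_1(Y)$ is free of rank at least $2$, then $\cT(Y,\chi) = |\chi(\Delta_Y)|$, where $\Delta_Y$ is the Alexander polynomial.
\item[(T2)] Suppose that $Y'$ is a Dehn filling of $Y$ with cores $K_i$, that $\chi$ extends over $Y'$, and that each $\chi(K_i) \neq 1$. Then $\cT(Y,\chi) = \cT(Y',\chi) \prod_i |\chi(K_i) - 1|$.
\item[(T3)] If $\widehat Y \to Y$ is a finite cyclic cover and $\chi$ is non-trivial on $\widehat Y$, then $\cT(\widehat Y, \chi) = \prod_\eta \cT(Y, \eta\chi)$, the product being over the characters $\eta$ of the deck group.
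\item[(T4)] If $Y$ is a rational homology sphere, Turaev's torsion function $\tau_Y : \mathrm{Spin}^c(Y) \to \mathbb Q$ satisfies $\cT(Y,\chi) = \big|\sum_{h \in H_1(Y)} \tau_Y(\fs + \mathrm{PD}\, h) \chi(h)\big|$ for any $\fs$.
\end{enumerate}

The \emph{rational genus} $\|K\|$ of a knot $K$ in a rational homology sphere is the infimum of $\chi_-(F)/(2|\partial F \cdot \mu|)$. Here $\mu$ is the meridian of $K$, $\chi_-$ is the larger of $0$ and minus the Euler characteristic, and $F$ ranges over the connected oriented surfaces in the exterior of $K$ whose boundary is a non-empty family of coherently oriented essential curves. The next estimate is a direct consequence of theorems of Rustamov and of Ni and Wu.

\begin{proposition}
\label{prop: l-space bound}
If $K$ is a knot in an $L$-space $Y$ and $\chi$ is a non-trivial character of $H_1(Y)$, then
$$|\chi(K) - 1| \, \cT(Y,\chi) \leq \big(\tfrac12 + \|K\|\big) \, |H_1(Y)|.$$
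\end{proposition}

\begin{proof}
By \cite[\S 3]{Ru}, the Euler characteristic of $HF_{red}(Y,\fs)$ equals $\frac12 d(Y,\fs) - \tau_Y(\fs)$ plus the Casson--Walker invariant of $Y$. For an $L$-space it follows that $\tau_Y - \frac12 d$ is constant. Theorem 1.1 of \cite{NW}, applied to both orientations of $K$, gives $|d(Y,\fs + \mathrm{PD}[K]) - d(Y,\fs)| \leq 1 + 2\|K\|$ for all $\fs$. Finally, by (T4), the left-hand side of the asserted inequality is
$$\Big| \sum_{h \in H_1(Y)} \big( \tau_Y(\fs + \mathrm{PD}\, h + \mathrm{PD}[K]) - \tau_Y(\fs + \mathrm{PD}\, h) \big) \chi(h) \Big|,$$
and each term has absolute value at most $\frac12 + \|K\|$.
\end{proof}

\section{Construction of the representations and characters}
\label{sec: constructions}

\subsection{Arcs of representations}
\label{subsec: arcs}
Let $R(\theta) \in SL(2,\R)$ denote anticlockwise rotation of $\R^2$ through $\theta$. Fix an integer $j$ with $2 \leq j < n/2$ and set
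$$\theta_0 = \frac{(j-1)\pi}{n-2}, \qquad \theta_1 = \frac{j\pi}{n}.$$
The bounds on $j$ give $0 < \theta_0 < \theta_1 < \pi/2$.

\begin{proposition}
\label{prop: arc}
There is a continuous family of representations $\rho_\theta : \pi_1(X_m) \to PSL(2,\R)$, $\theta_0 < \theta \leq \theta_1$, with the following properties:
\begin{enumerate}
\setlength\itemsep{0.3em}
\item[{\rm (1)}] $\rho_\theta(a) = \pm R(\theta)$, and $\rho_{\theta_1}(\tau) = 1$.
\item[{\rm (2)}] For $\theta < \theta_1$, the elements $\rho_\theta(\tau)$ and $\rho_\theta(\lambda)$ are hyperbolic.
\item[{\rm (3)}] If $4\sin^2 \theta_1 < p/q < 4$, then $\rho_\theta(\tau)^p = \rho_\theta(\lambda)^q$ for some $\theta < \theta_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\psi = \frac12\big((n-2)\theta - (j-1)\pi\big)$. Then $0 < \psi \leq \pi/2 - \theta$, with equality only at $\theta = \theta_1$. So we may define $\sigma \geq 0$ by $\cosh \sigma = \cos\theta/\sin\psi$, and $\sigma > 0$ for $\theta < \theta_1$. Let
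$$A = R(\theta), \qquad B = R(\psi - \tfrac{\pi}{2}) \begin{pmatrix} e^\sigma & 0 \\ 0 & e^{-\sigma} \end{pmatrix}, \qquad C = ABA^{-1}B^{-1}.$$
Multiplying out gives
\begin{equation}
\label{eq: traces}
u_k := \tr (BA^k) = 2\cosh\sigma \, \sin(\psi + k\theta), \qquad \kappa := \tr C = 2 + 4\sin^2\theta \, \sinh^2\sigma .
\end{equation}
Write $\alpha = 2\cos\theta = \tr A = \tr B$ and $\beta = u_1 = \tr AB$, and define $c = \beta + 1 - \alpha^2$. With $h = \cot \psi > 0$ we have
\begin{equation}
\label{eq: c}
\beta - 1 = h \sin 2\theta + \cos 2\theta, \qquad c = h \sin 2\theta - \cos 2\theta > -1 .
\end{equation}
The trace identity $\kappa = 2\alpha^2 + \beta^2 - \alpha^2\beta - 2$ can be written as
\begin{equation}
\label{eq: kappa}
\kappa - 2 = (\beta - 2)(c+1).
\end{equation}
Consequently
$$\det(cI + C) = c^2 + c\kappa + 1 = (c+1)\big(1 + c(\beta - 1)\big) = (c+1)(1+h^2)\sin^2 2\theta > 0,$$
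and we can set
$$T = \frac{cI + C}{\sqrt{\det(cI + C)}} \in SL(2,\R).$$
The matrices $A, B, T$ depend continuously on $\theta \in (\theta_0, \theta_1]$, and $C = T = I$ at $\theta_1$.

We claim that
\begin{equation}
\label{eq: relations}
TAT^{-1} = (-1)^j ABA^{m-1}, \qquad TBT^{-1} = A^{-1}.
\end{equation}
By continuity it suffices to prove this for $\theta < \theta_1$, where $\kappa > 2$. Denote the two right-hand sides by $A'$ and $B'$. Since $m\theta = -2\psi - (j-1)\pi$, formula \eqref{eq: traces} gives $u_{m-k} = (-1)^j u_k$. Hence
$$\tr A' = (-1)^j u_m = \alpha, \qquad \tr B' = \alpha, \qquad \tr A'B' = (-1)^j u_{m-1} = \beta.$$
A pair of matrices in $SL(2,\mathbb C)$ whose commutator has trace different from $2$ is determined up to conjugacy by these three traces (see \cite{Gol}). So there is an invertible matrix $S$ with $SAS^{-1} = A'$ and $SBS^{-1} = B'$. The commutator of $A'$ and $B'$ is again $C$. Thus $S$ commutes with the non-scalar matrix $C$, and $S = c_0 I + c_1 C$ for some $c_0, c_1 \in \mathbb C$.

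Now $SBA = A^{-1}SA$, so $\tr(SBA) = \tr S$. As $CBA = AB$, this says that $(c_0 + c_1)\beta = 2c_0 + c_1\kappa$. Using \eqref{eq: kappa},
$$c_0(\beta - 2) = c_1(\kappa - \beta) = c_1 c\, (\beta - 2).$$
Also $\beta \neq 2$ by \eqref{eq: kappa}. Therefore $c_0 = c_1 c$, so $S$ is a scalar multiple of $T$, which proves \eqref{eq: relations}. By \eqref{eq: presentation}, sending $a, b, \tau$ to $\pm A, \pm B, \pm T$ defines a representation $\rho_\theta$, and it satisfies (1).

For $\theta < \theta_1$ the eigenvalues of $C$ are $e^{\pm \ell}$ with $\ell > 0$. Both numbers $c + e^{\pm \ell}$ are positive, because the larger one and their product are. So $T$ has eigenvalues $e^{\pm s}$ on the same eigenvectors, where
$$e^{2s} = \frac{c + e^{\ell}}{c + e^{-\ell}} > 1 .$$
This proves (2). It also shows that $T^p = C^q$ whenever $p/q$ equals $r(\theta) = \ell/s$. The function $r$ is continuous on $(\theta_0,\theta_1)$, so to prove (3) we only need its limits at the two ends.

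As $\theta \to \theta_1$ we have $\ell \to 0$ and $h \to \tan\theta_1$, so $c + 1 \to 4\sin^2\theta_1$ by \eqref{eq: c}. Since $s \sim \ell/(c+1)$, it follows that $r \to 4\sin^2\theta_1$.

As $\theta \to \theta_0$ we have $\psi \to 0$ and $h \to \infty$, while $\sin 2\theta \to \sin 2\theta_0 > 0$. By \eqref{eq: c} and \eqref{eq: kappa}, $c \to \infty$ and $e^\ell \sim \kappa \sim c^2$. Then $e^{2s} \sim c$, so $r \to 4$. The intermediate value theorem now gives (3).
\end{proof}

\subsection{Characters with large torsion}
\label{subsec: characters}
Let $N \to X_m$ be the $n$-fold cyclic cover given by $a \mapsto 1$, $\tau \mapsto 0$. Put $y = a^n$. Applying the Reidemeister--Schreier process to Lemma \ref{lemma: one relator} gives
\begin{equation}
\label{eq: N}
\pi_1(N) = \langle y, \tau_0, \dots, \tau_{n-1} \mid y = \tau_{i-1}\tau_i^{-1}\tau_{i-1}^{-1}\tau_i, \ 0 \leq i \leq n-1 \rangle,
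\end{equation}
where $\tau_{-1}$ stands for $y\tau_{n-1}y^{-1}$. So $H_1(N) \cong \Z^n$ with basis the $\tau_i$, whose indices we now read modulo $n$. We identify a character of $H_1(N)$ with its vector of values $\bt = (t_0, \dots, t_{n-1})$ on this basis, and write $\bt(g)$ for its value on a class $g$.

The manifold $N$ has $n$ boundary tori. The $i$-th carries $\tau_i$ and a lift $\lambda_i$ of $\lambda$, and $\lambda_i = 2\tau_i - \tau_{i-1} - \tau_{i+1}$ in $H_1(N)$. If $p = 2q + \varepsilon$ with $\varepsilon = \pm 1$, the filling slope lifts to the classes
\begin{equation}
\label{eq: mu}
\mu_i = p\tau_i - q\lambda_i = \varepsilon\tau_i + q(\tau_{i-1} + \tau_{i+1}).
\end{equation}
These are the rows of $E_q = qJ + \varepsilon I$, where $J$ is the adjacency matrix of the $n$-cycle. The eigenvalues of $J$ are the numbers $2\cos(2\pi k/n)$. So if $4 \nmid n$, then $J$ is invertible and
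\begin{equation}
\label{eq: inverse}
qE_q^{-1} \longrightarrow J^{-1} \qquad \text{as } q \to \infty.
\end{equation}

\begin{lemma}
\label{lemma: alexander}
The Alexander polynomial of $N$ is
$$\Delta(\bt) = \Big(1 + \sum_{i} \frac{t_i}{(t_{i-1} - 1)(t_i - 1)}\Big) \prod_i (t_i - 1).$$
It is irreducible in $\mathbb C[t_0, \dots, t_{n-1}]$.
\end{lemma}

\begin{proof}
Let $Y, f_0, \dots, f_{n-1}$ be variables corresponding to the generators in \eqref{eq: N}. Up to units, the rows of the abelianised Fox matrix are the linear forms
$$t_i Y - (t_i - 1) f_{i-1} + (t_{i-1} - 1) f_i, \qquad \text{where } f_{-1} = f_{n-1} - (t_{n-1} - 1)Y.$$
Substitute $f_i = (t_i - 1)g_i$ and divide the $i$-th row by $(t_{i-1} - 1)(t_i - 1)$. The rows become $c_i Y - g_{i-1} + g_i$, where $c_i$ is the $i$-th term of the sum in the statement and $g_{-1} = g_{n-1} - Y$. Their sum is $(1 + \sum c_i) Y$, so the minor omitting $g_0$ is $\pm(1 + \sum c_i)$. Undoing the scalings, the original minor omitting $f_0$ is $\pm(t_0 - 1)\Delta$ up to a unit. This proves the formula.

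The polynomial $\Delta$ has degree one in each variable, so a non-trivial factorisation would split the variables into two non-empty sets. In the variables $v_i = 1/(t_i - 1)$ it would give a factorisation of
$$\Delta \prod_i v_i = 1 + \sum_i (1 + v_i) v_{i-1}$$
into two polynomials in complementary sets of variables. Both would have degree one and involve all of their variables. Comparing quadratic terms, the $n$-cycle would be a complete bipartite graph, which is false for $n \geq 5$.
\end{proof}

For $\bt \in (S^1)^n$, the polynomial $z \mapsto \Delta(z\bt)$ has degree $n$, leading coefficient $\prod t_i$ and constant term $(-1)^n$. Let $z_1(\bt), \dots, z_n(\bt)$ be its roots. Its Mahler measure
$$\fm(\bt) = \prod_k \max(1, |z_k(\bt)|)$$
is continuous in $\bt$. For the trivial character,
\begin{equation}
\label{eq: diagonal}
\Delta(z, \dots, z) = (z-1)^{n-2}\big(z^2 + (n-2)z + 1\big),
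\end{equation}
and the Mahler measure is $\xi$. The key point is that twisting can increase it.

\begin{lemma}
\label{lemma: mahler}
There is a character $\bt \in (S^1)^n$ with $\fm(\bt) > \xi$.
\end{lemma}

\begin{proof}
Write $n = n_1 + n_2$ with $\delta = n_1 - n_2 \in \{0,1\}$. Let the first $n_1$ entries of $\bt$ be $1$ and the others $-1$. In the sum defining $\Delta(z\bt)$, the two terms at which the sign changes cancel. Writing $x = z + z^{-1}$, the first factor of $\Delta(z\bt)$ is then
$$1 + \frac{n_1 - 1}{x - 2} - \frac{n_2 - 1}{x + 2} = \frac{P(x)}{x^2 - 4}, \qquad P(x) = x^2 + \delta x + 2n - 8.$$
Since $n \geq 5$, the roots of $P$ are not real. So $\Delta(z\bt)$ has exactly two roots $z_*, \bar z_*$ outside the unit circle, and $\fm(\bt) = |z_*|^2$. If $x_* = z_* + z_*^{-1}$, then
$$2\big(|z_*| + |z_*|^{-1}\big) = |x_* - 2| + |x_* + 2| = \sqrt{P(2)} + \sqrt{P(-2)},$$
and $P(\pm 2) = 2n - 4 \pm 2\delta$. Squaring,
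$$\fm(\bt) + \fm(\bt)^{-1} = n - 4 + \sqrt{(n-2)^2 - \delta^2} > n - 2 = \xi + \xi^{-1}. \qedhere$$
\end{proof}

We need nearby characters which kill the filling slopes, and for which the roots near the unit circle do no harm.

\begin{proposition}
\label{prop: characters}
Suppose that $4 \nmid n$. There is a $\nu > \xi$ such that, for all sufficiently large $q$ and $p = 2q \pm 1$, some $\bt \in (S^1)^n$ satisfies
\begin{enumerate}
\setlength\itemsep{0.3em}
\item[{\rm (1)}] $\bt(\mu_i) = 1$ and $\bt(\lambda_i) \neq 1$ for all $i$;
\item[{\rm (2)}] $\prod_{\zeta^p = 1} |\Delta(\zeta\bt)| \geq \nu^p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use coordinates $\bx = (x_0, \dots, x_{n-1}) \in \R^n$, where $t_k = \exp(2\pi \sqrt{-1}\, x_k)$. Since $\Delta$ is irreducible, so is the Laurent polynomial $\Delta(z\bt)$ in $z$ and $\bt$, and its discriminant in $z$ is not identically zero. By Lemma \ref{lemma: mahler} we can therefore choose $\nu' > \xi$ and an open ball $U \subset \R^n$ on which $\fm > \nu'$, all $\bt(\lambda_i) \neq 1$, and the roots $z_k$ are distinct. On $U$ the roots are analytic, and we can write $z_k = \exp \phi_k$.

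We first show that no $\partial \phi_k/\partial x_0$ is constant on $U$. Suppose that it equals $-2\pi\sqrt{-1}\,\gamma$. Differentiating the identity $\Delta(z_k \bt) = 0$ shows that the polynomial
$$Q(\mathbf w) = w_0 \frac{\partial \Delta}{\partial w_0} - \gamma \sum_i w_i \frac{\partial \Delta}{\partial w_i}$$
vanishes at $\mathbf w = z_k(\bt)\bt$. By analytic continuation this remains true for nearby complex $\bt$, so $Q$ vanishes on an open subset of the irreducible hypersurface $\{\Delta = 0\}$. Hence $\Delta$ divides $Q$. But $Q$ has degree at most one in each variable and has no constant term, so $Q = 0$. The monomial $w_0 \cdots w_{n-1}$ of $\Delta$ then forces $\gamma = 1/n$, and it follows that $\Delta$ has no other non-constant monomial. This contradicts \eqref{eq: diagonal}.

Consequently there is a point $\bx^\circ \in U$ at which, for every $k$, the number $\omega_k = \exp(2\, \partial \phi_k/\partial x_0)$ has distinct powers $1, \omega_k, \dots, \omega_k^n$.

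By \eqref{eq: mu}, the points of the lattice $E_q^{-1}\Z^n$ give characters which kill every $\mu_i$. By \eqref{eq: inverse} we can choose lattice points $\bx_q \to \bx^\circ$. Let $\mathbf e_0$ be the first standard basis vector, and consider the lattice points
$$\bx_{q,l} = \bx_q + l\, E_q^{-1} J \mathbf e_0, \qquad l = 0, 1, \dots, n.$$
For large $q$ they lie in $U$, so they satisfy (1). Since $p/q \to 2$, \eqref{eq: inverse} gives $p(\bx_{q,l} - \bx_q) \to 2l\mathbf e_0$. Therefore
$$z_k(\bx_{q,l})^p / z_k(\bx_q)^p \longrightarrow \omega_k^l .$$
For each $k$ these $n+1$ limits are distinct and non-zero. So there is an $\eta > 0$ such that, for large $q$ and each $k$, the inequality $|z_k(\bx_{q,l})^p - 1| < \eta$ holds for at most one $l$. There are only $n$ values of $k$, so for some $l$ it holds for none of them. Let $\bt$ correspond to this $\bx_{q,l}$. As $|w - 1| \geq \eta$ implies $|w - 1| \geq \frac{\eta}{1+\eta}\max(1,|w|)$, we obtain
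$$\prod_{\zeta^p = 1} |\Delta(\zeta\bt)| = \prod_k |z_k(\bt)^p - 1| \geq \Big(\frac{\eta}{1+\eta}\Big)^n \fm(\bt)^p.$$
Thus (2) holds for large $q$ with any fixed $\nu \in (\xi, \nu')$.
\end{proof}

\section{Proofs of the main results}
\label{sec: proofs}

We first derive Theorem \ref{thm: fenley co}, Theorem \ref{thm: main} and Corollary \ref{cor: five} from Theorem \ref{thm: lo cover}.

\begin{proof}[Proof of Theorem \ref{thm: fenley co}]
A Fenley manifold is irreducible, and its slope $p/q = 2 \pm 1/q$ lies in $[3/2, 5/2]$. By Theorem \ref{thm: lo cover} with $j = 2$ and Proposition \ref{prop: orders}(2), it is $CO$ as soon as $p/q > 4\sin^2(2\pi/n)$. This bound decreases with $n$, and takes the following values.
$$\begin{array}{c|cccc}
m & -5 & -6 & -7 & -8 \\ \hline
4\sin^2(2\pi/n) & 2.445\ldots & 2 & 1.652\ldots & 1.381\ldots
\end{array}$$
These four numbers are smaller than $5/2$, $2 + 1/q$, $5/3$ and $3/2$ respectively, which gives the four cases.
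\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The bundle $X_{-8}$ is hyperbolic. By Thurston's Dehn surgery theorem, $W(-8, (2q+1)/q)$ is hyperbolic for all large $q$. These manifolds are $CO$ by Theorem \ref{thm: fenley co} and are not laminar by Theorem \ref{thm: fenley}. Their first homology groups have order $10(2q+1)$, so they are pairwise distinct rational homology spheres.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: five}]
Apply Theorem \ref{thm: lo cover} with $j = n/5 \geq 2$, noting that $4\sin^2(\pi/5) < 3/2$.
\end{proof}

It remains to prove the two theorems on covers.

\begin{proof}[Proof of Theorem \ref{thm: lo cover}]
Identify the projective line with $\R/\pi\Z$, so that the universal covering group $\widetilde{PSL}(2,\R)$ acts faithfully on $\R$. Its centre is generated by the translation $Z$ through $\pi$, and $\pm R(\theta)$ lifts to the translation through $\theta$.

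Let $F$ be the free group on $a$ and $\tau$. Regard $\lambda$ as the word in Lemma \ref{lemma: one relator}, so that $\pi_1(W)$ is the quotient of $F$ by the relators
$$w_1 = a^{-n}\tau_{-1}\tau_0^{-1}\tau_{-1}^{-1}\tau_0, \qquad w_2 = \tau^p\lambda^{-q}.$$
Lift the family of Proposition \ref{prop: arc} to a continuous family $\tilde\rho_\theta : F \to \widetilde{PSL}(2,\R)$ in which $\tilde\rho_\theta(a)$ is the translation through $\theta$ and $\tilde\rho_{\theta_1}(\tau) = 1$. Let $\theta_* < \theta_1$ be a parameter given by Proposition \ref{prop: arc}(3), and write $\tilde\rho = \tilde\rho_{\theta_*}$.

\begin{claim}
\label{claim: lifts}
$\tilde\rho(w_1) = Z^{-j}$ and $\tilde\rho(w_2) = 1$.
\end{claim}

\begin{proof}
The element $\tilde\rho_\theta(w_1)$ is central and varies continuously, so it is constant. At $\theta_1$ it is the translation through $-n\theta_1 = -j\pi$.

The translation numbers of $\tilde\rho_\theta(\tau)$ and $\tilde\rho_\theta(\lambda)$ are continuous in $\theta$ and vanish at $\theta_1$. By Proposition \ref{prop: arc}(2) they lie in $\pi\Z$, so they vanish for all $\theta$. Thus $\tilde\rho(\tau^p)$ and $\tilde\rho(\lambda^q)$ are lifts of the same element of $PSL(2,\R)$ with the same translation number, and so are equal.
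\end{proof}

Let $\epsilon : F \to \Z$ be the exponent sum in $a$, so that $\epsilon(w_1) = -n$ and $\epsilon(w_2) = 0$. Put $k = n/\gcd(n,j)$ and $F_k = \epsilon^{-1}(k\Z)$. The normal subgroup $F_k$ contains both relators, and its image in $\pi_1(W)$ is the group of a cyclic cover $\widetilde W \to W$ of degree $k$. For $g \in F_k$ the number $j\epsilon(g)/n$ is an integer, so
$$g \longmapsto \tilde\rho(g) \, Z^{-j\epsilon(g)/n}$$
is a homomorphism $F_k \to \widetilde{PSL}(2,\R)$. By Claim \ref{claim: lifts} it kills every $F$-conjugate of $w_1$ and $w_2$, so it descends to $\pi_1(\widetilde W)$. It is non-trivial, since the image of $\tau$ covers a hyperbolic element. Finally, $\widetilde{PSL}(2,\R)$ is left-orderable and $\widetilde W$ is irreducible because $W$ is. Hence $\widetilde W$ is $LO$ by Proposition \ref{prop: orders}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nls cover}]
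We use the notation of \S\ref{subsec: characters}. All implied constants depend only on $n$.

Let $\widehat W$ be the maximal abelian cover of $W(m,p/q)$. Its deck group $\Z/n \oplus \Z/p$ is cyclic because $\gcd(n,p) = 1$. The preimage of $X_m$ in $\widehat W$ is the $p$-fold cyclic cover $\widehat N \to N$ given by $\tau_i \mapsto 1$. It has $n$ boundary tori. The curves $\mu_i$ and $\lambda_i$ lift to a basis $\hat\mu_i, \hat\lambda_i$ for the homology of the $i$-th torus, and $\widehat W$ is the filling of $\widehat N$ along the $\hat\mu_i$. In particular the $i$-th core $K_i$ is homotopic to $\hat\lambda_i$. We may assume that $\widehat W$ is a rational homology sphere, since otherwise it is not an $L$-space.

\begin{claim}
\label{claim: homology}
$|H_1(\widehat W)| = O\big(p^{n(n+1)}\xi^p\big)$.
\end{claim}

\begin{proof}
The manifold $N$ fibres over the circle with fibre an $n$-times punctured torus $\Sigma$, and $\widehat N$ is the mapping torus of the $p$-th power of its monodromy $f$. Since $\hat\mu_0$ meets the fibre once, $H_1(\widehat W)$ is a quotient of $H_1(\Sigma)/(f_*^p - 1)H_1(\Sigma)$.

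Let $L \leq H_1(\widehat W)$ be the subgroup generated by the $\hat\lambda_i$. Modulo its boundary classes, $H_1(\Sigma)$ is a lattice of rank two on which $f_*$ has eigenvalues $-\xi^{\pm 1}$. Hence
$$|H_1(\widehat W)/L| \leq (1 + \xi^p)(1 + \xi^{-p}) \leq 4\xi^p.$$
Let $D = \det E_q$, which is $O(p^n)$ and is non-zero for large $q$. In $H_1(N)$, each $D\lambda_i$ is an integral combination of $\mu_0, \dots, \mu_{n-1}$. The transfer $H_1(N) \to H_1(\widehat N)$ sends $\lambda_i$ to $p\hat\lambda_i$ and $\mu_i$ to $p\hat\mu_i$. So $pD$ annihilates $L$, and $|L| \leq |pD|^n$.
\end{proof}

\begin{claim}
\label{claim: genus}
$\|K_0\| = O(1)$.
\end{claim}

\begin{proof}
Let $\varphi \in H^1(N;\mathbb Q)$ be the class with $\varphi(\mu_0) = 1$ and $\varphi(\mu_i) = 0$ for $i \neq 0$. Its coordinate vector is $E_q^{-1}\mathbf e_0$, so by \eqref{eq: inverse} its Thurston norm $\|\varphi\|_T$ is $O(1/q)$. Choose a positive integer $d$ for which $d\varphi$ is integral. Take a norm-minimising surface dual to $d\varphi$ which meets each boundary torus in coherently oriented essential curves.

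The preimage of this surface in $\widehat N$ has total $\chi_-$ equal to $pd\|\varphi\|_T$, and it meets $\hat\mu_0$ algebraically $d$ times. For $i \neq 0$ its boundary curves on the $i$-th torus are parallel to $\hat\mu_i$. Cap these off with meridian discs, which does not increase $\chi_-$. The result is a surface in the exterior of $K_0$ with coherently oriented boundary. At least one of its components $G$ satisfies $\partial G \neq \emptyset$ and $\chi_-(G)/|\partial G \cdot \hat\mu_0| \leq p\|\varphi\|_T$. Therefore $2\|K_0\| \leq p\|\varphi\|_T = O(1)$.
\end{proof}

Now let $\bt$ be given by Proposition \ref{prop: characters}. Its restriction to $\widehat N$ kills each $\hat\mu_i$, so it defines a character $\chi$ of $H_1(\widehat W)$, and $\chi(K_i) = \bt(\lambda_i) \neq 1$. By (T1), (T3) and (T2),
$$\nu^p \leq \prod_{\zeta^p = 1} |\Delta(\zeta\bt)| = \cT(\widehat N, \chi) \leq 2^{n-1} \, |\chi(K_0) - 1| \, \cT(\widehat W, \chi).$$
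If $\widehat W$ is an $L$-space, Proposition \ref{prop: l-space bound} together with Claims \ref{claim: homology} and \ref{claim: genus} shows that the right-hand side is $O(p^{n(n+1)}\xi^p)$. Since $\nu > \xi$, this is impossible for large $p$.
\end{proof}

\end{document}
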